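\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\q}{{\bf q}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\te}{\tau_{\rm E}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{prf}{\noindent{\it Proof} \ }{\hfill$\Box$\medskip}
\newenvironment{prfn}[1]{\noindent{\it Proof of #1} \ }{\hfill$\Box$\medskip}

\begin{document}

\title{On $W$-constraints for open extensions of the generalized BGW tau-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Zhou extended the generalized BGW tau-function to the Burgers--KdV hierarchy and found one linear equation for the extension. We complete this equation to a system of $W$-constraints that determines the tau-function uniquely. We do so for the extended Gelfand--Dickey hierarchy of every order~$r$, with $r$ free parameters. More generally, for each divisor $s$ of $r+1$ we solve a system of $W(\mathfrak{gl}_{r+1})$-constraints by an explicit KP tau-function. The case $s=r+1$ proves the predicted $W$-constraints for the open $r$-spin partition function of Bertola and Yang. In the BGW case $s=1$ we also give a formula for every Schur coefficient and find all polynomial tau-functions in the family.
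\end{abstract}

\tableofcontents

\section{Introduction}

The generalized Br\'ezin--Gross--Witten (BGW) tau-function~\cite{A2,MMS} is a one-parameter family of KdV tau-functions. For one value of the parameter it generates the intersection numbers of Norbury's Theta-class~\cite{CGG,N}. By analogy with open intersection numbers~\cite{B,PST}, Yang and Zhou~\cite{YZ1} extended it to a tau-function $\te$ of the Burgers--KdV hierarchy. Their main theorem computes the series that represents $\te$ in Buryak's residue formula, and gives one linear equation for $\te$. That equation fixes only the dependence on the first time variable. In this paper we complete it to a system that determines $\te$, and we treat hierarchies of any order.

Let us describe the closest earlier work. Alexandrov~\cite{A1} characterized the open partition function, and its Kontsevich--Penner deformation, by Virasoro and cubic constraints. Bertola and Yang~\cite{BeY} constructed an analogue $Z_{\rm E}$ of the open partition function for the Gelfand--Dickey hierarchy of order~$r$ and proved its string equation. Feng, Geng and Wu~\cite{FGW} recently derived Virasoro constraints in this setting. On the algebraic side, Borot, Bouchard, Chidambaram, Creutzig and Noshchenko~\cite{BBCCN} associated an Airy structure to each divisor $s$ of $r+1$, using the $W(\mathfrak{gl}_{r+1})$-module twisted by an $r$-cycle. They recognized Alexandrov's constraints for $(r,s)=(2,3)$ and asked whether $s=r+1$ always gives $Z_{\rm E}$. Borot, Kramer and Sch\"uler~\cite[Section~8.5]{BKS} predicted that it does, with zero modes $1$ and~$-1$. For the closed generalized BGW tau-functions of order~$r$, $W$-constraints are known; see~\cite{BBKN,BCGS,YZ2}. To our knowledge, no complete system was known for their open extensions, and the above Airy structures had been identified with tau-functions only for $(r,s)=(2,3)$.

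Write $\q=(q_1,q_2,\dots)$, $x=q_1$, $\p_m=\p/\p q_m$, $\xi=\sum_{m\ge1}q_mz^m$ and $[z^{-1}]=(\frac1z,\frac1{2z^2},\dots)$. Fix an integer $r\ge2$, a positive divisor $s$ of $r+1$, and an arbitrary monic polynomial
\[
P(u)=\prod_{i=1}^p(u-\alpha_i),\qquad p:=\frac{r+1}s .
\]
Put $\beta:=s\sum_i\alpha_i$ and $P^+(u):=P(u+1)$. Define
\[
J(z)=\sum_{m\in\ZZ}J_mz^{-m},\qquad J_m=\p_m,\quad J_0=0,\quad J_{-m}=m\tilde q_m\quad(m\ge1),
\]
where $\tilde q_m:=q_m-\delta_{m,s}/s$. Let $z_a=e^{2\pi ia/r}z$ for $a=1,\dots,r$, and set
\begin{equation}\label{defW}
\W(u,z):=\Biggl(\sum_\Gamma\prod_{\{a,b\}\in\Gamma}\frac{z_az_b}{(z_a-z_b)^2}\;
{:}\!\prod_{a\notin\bigcup\Gamma}\bigl(u+J(z_a)\bigr){:}\Biggr)\circ
\Bigl(u-\beta-r\sum_{k\ge1}z^{-rk}\p_{rk}\Bigr).
\end{equation}
Here $\Gamma$ runs over the sets of disjoint pairs in $\{1,\dots,r\}$, including the empty set, and normal ordering puts derivatives on the right. By symmetry, $\W(u,z)=\sum_{k\in\ZZ}\W_k(u)z^{-rk}$. The coefficients of the polynomials $\W_k(u)$ are differential operators on $\CC[[\q]]$. We consider the \emph{$W$-constraints}
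\begin{align}
\W_k(u)\,\tau&=\delta_{k,0}\,P(u)^s\,\tau, && k\ge0,\label{W1}\\
\W_{-k}(u)\,\tau&\equiv0 \pmod{P(u)^{s-k}}, && 0<k<s.\label{W2}
\end{align}

To describe their solution, introduce
\begin{equation}\label{DR}
D:=z\p_z+z^s-\frac{r-1}2,\qquad R:=z^{-r}P(D).
\end{equation}
By Lemma~\ref{lem-g} below, there is a unique series $g=g_P\in1+z^{-1}\CC[[z^{-1}]]$ with
\begin{equation}\label{eqg}
R^sg=(D-\beta+r)\,g .
\end{equation}
Let $\tau_P$ be the KP tau-function of the point $W_P:={\rm Span}_\CC\{R^jg\}_{j\ge0}$ of the Sato Grassmannian, normalized by $\tau_P({\bf 0})=1$. Our main result is the following.

\begin{thm}\label{thm-main}
For all $r$, $s$ and $P$ as above, the solutions in $\CC[[\q]]$ of \eqref{W1}--\eqref{W2} are exactly the constant multiples of~$\tau_P$. Moreover,
\begin{equation}\label{residue}
\tau_P=-\res_{z=\infty}\,g_P(z)\,\tau_{P^+}\bigl(\q-[z^{-1}]\bigr)\,e^{\xi}\,\frac{dz}z .
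\end{equation}
\end{thm}

Taking all roots of $P$ equal, we solve the whole family of Airy structures mentioned above.

\begin{cor}\label{cor-airy}
Consider the Airy structure of~\cite[Theorem~4.16]{BBCCN} for $\mathfrak{gl}_{r+1}$ and $s\mid r+1$, with zero modes $N,-N$ and $\hbar=1$. Up to rescaling, its partition function is obtained from the KP tau-function $\tau_{(u-N)^p}$ by the substitution $q_{rk}\mapsto q_{rk}-q_k'$, where $q'_1,q_2',\dots$ is its second family of variables.
\end{cor}

We now turn to open extensions. The \emph{extended Gelfand--Dickey hierarchy}~\cite{BeY} is the system
\begin{equation}\label{GD}
\p_mL=\bigl[(L^{m/r})_+,L\bigr],\qquad \p_m\tau_2=(L^{m/r})_+\,\tau_2,\qquad m\ge1,
\end{equation}
for an operator $L=\p_x^r+\sum_{i=2}^rv_i\p_x^{r-i}$ and a function $\tau_2$. For $r=2$ it is the Burgers--KdV hierarchy, with $L=\p_x^2+2w$ and $\rho=\p_x\log\tau_2$. Given $d_2,\dots,d_r,\gamma\in\CC$, take the solution whose values at $q_2=q_3=\dots=0$ are
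\begin{equation}\label{ini}
L=\p_x^r+\sum_{i=2}^r\frac{d_i}{(1-x)^i}\,\p_x^{r-i},\qquad \tau_2=(1-x)^{-\gamma}.
\end{equation}
A tau-function $\tau_1$ of $L$ is defined up to a factor $e^{c_0+\sum c_mq_m}$. We fix it by requiring $\tau_1({\bf0})=1$ and $\sum_m m(q_m-\delta_{m,1})\p_m\tau_1\in\CC\tau_1$. We call $\te:=\tau_1\tau_2$ the \emph{extended generalized BGW tau-function of order~$r$}. The function studied in~\cite{YZ1} is the case $r=2$, $d_2=2C$, $\gamma=0$. Put
\[
P_0(u):=\sum_{i=0}^rd_i\Bigl(u-\frac{r-1}2\Bigr)_{r-i},\qquad d_0=1,\quad d_1=0,
\]
where $(u)_n=u(u+1)\cdots(u+n-1)$.

\begin{thm}\label{thm-open}
\emph{(i)} For $s=1$ and $P(u)=\bigl(u-\gamma+\frac{r-1}2\bigr)P_0(u-1)$, we have $\tau_1=\tau_{P^+}$ and $\te=\tau_P$. Thus $\te$ is the unique solution with $\te({\bf0})=1$ of the single equation
\[
\W(u,z)\,\te=\bigl(P(u)+O(z^r)\bigr)\,\te ,
\]
where $O(z^r)$ stands for terms with positive powers of $z^r$.

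\noindent\emph{(ii)} For $s=r+1$ and $P(u)=u-1$, the function $\tau_P$ is the Bertola--Yang partition function $Z_{\rm E}$.
\end{thm}

Together with Corollary~\ref{cor-airy}, part (ii) answers the question of~\cite{BBCCN} and proves the prediction of~\cite{BKS}. For $r=2$, part (i) takes the following form.

\begin{cor}\label{cor-2}
Let $r=2$, $s=1$, $d_2=2C$ and $\beta=\gamma+\frac32$. Then $\te$ is given by~\eqref{residue} with $\tau_{P^+}=\tau_1$ and $g=\sum_{n\ge0}g_nz^{-n}$, where
\begin{equation}\label{gn}
g_n=\sum_{k=0}^n\frac{(\gamma+k)_{n-k}}{k!}\prod_{i=1}^k\Bigl(C+\frac{i(i-1)}2\Bigr).
\end{equation}
It is the unique power series with constant term $1$ annihilated by the operators
\begin{align*}
\mathcal L_k&=\sum_{m\ge1}m\tilde q_m\p_{m+2k}+\frac12\sum_{\substack{i+j=2k\\ i,j\ge1}}\p_i\p_j+\sum_{\substack{i+j=k\\ i,j\ge1}}\p_{2i}\p_{2j}+\beta J_{2k}+\delta_{k,0}(C+\gamma),\\
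\mathcal M_k&=\beta\,U_k+2\sum_{l\ge1}U_{k-l}\,\p_{2l}+\delta_{k,0}\Bigl(\gamma-\frac12\Bigr)\Bigl(2C+\frac34\Bigr),\qquad k\ge0,
\end{align*}
where $U_k=\frac14\delta_{k,0}-\sum_{i+j=2k}(-1)^i\,{:}J_iJ_j{:}$ for $k\in\ZZ$.
\end{cor}

The main theorem of~\cite{YZ1} corresponds to formula~\eqref{gn} and the equation $\mathcal L_0\te=0$, both at $\gamma=0$.

For $s=1$ all coefficients of $\tau_P$ can be written down. Let $s_\mu(\q)$ be the Schur polynomials and $s^*_\mu$ the shifted Schur functions~\cite{OO}. The $s_\mu^*$ belong to the polynomial algebra $\Lambda^*$ freely generated by the functions on partitions
\[
{\bf p}_k(\lambda)=\sum_{j\ge1}\Bigl[\bigl(\lambda_j-j+\tfrac12\bigr)^k-\bigl(-j+\tfrac12\bigr)^k\Bigr],\qquad k\ge1 .
\]
For a partition $\lambda$ put $S_\lambda:=\{j-1-\lambda_j\}_{j\ge1}$.

\begin{prp}\label{prp-schur}
Let $s=1$.

\noindent\emph{(i)} We have $\tau_P=\sum_\mu(-1)^{|\mu|}\chi_P(s^*_\mu)\,s_\mu(\q)$, where the algebra homomorphism $\chi_P:\Lambda^*\to\CC$ is defined by
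\begin{equation}\label{chi}
\sum_{k\ge1}\chi_P({\bf p}_k)\frac{t^k}{k!}=\frac{\sum_ie^{-\alpha_it}-e^{-\beta t}}{2\sinh(rt/2)}-\frac1{2\sinh(t/2)} .
\end{equation}
\emph{(ii)} The series $\tau_P$ is a polynomial if and only if there is a partition $\lambda$ with
\begin{equation}\label{vanish}
P\Bigl(k-\frac{r-1}2\Bigr)=0\qquad\text{for all } k\in S_\lambda\setminus(S_\lambda+r).
\end{equation}
In that case $\tau_P=s_\lambda(\tilde\q)/s_\lambda(-1,0,0,\dots)$.

\noindent\emph{(iii)} The tau-function of~\cite{YZ1} is a polynomial if and only if $C=-m(m+1)/2$ with $m\ge0$ even.
\end{prp}

The ``if'' part of (iii) was proved in~\cite{YZ1}. Our results concern tau-functions only. We do not construct an open Theta-class, nor the geometric open $r$-spin numbers in all genera that are the subject of~\cite[Conjecture~8.10]{BKS}.

To prove Theorem~\ref{thm-main}, we add a second component to $W_P$ and obtain a bundle of rank $r+1$ with a connection. We then show that $\W(u,z)\tau_P/\tau_P$ is the characteristic polynomial of the connection matrix. The use of operators preserving a point of the Grassmannian goes back to Kac and Schwarz~\cite{KS}. The idea that determinantal correlators of a linear differential system satisfy loop equations comes from~\cite{BEM,BE}; compare~\cite{BBKN,BCGS} for the closed theories. We prove the version that we need.

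\medskip
\noindent{\bf Organization of the paper}
Section~\ref{sec2} collects standard facts on the KP hierarchy. Theorem~\ref{thm-main} and Corollary~\ref{cor-airy} are proved in Section~\ref{sec3}. The remaining statements are proved in Section~\ref{sec4}.

\section{A brief review of the KP hierarchy}\label{sec2}

The facts in this section are standard~\cite{D,HB,SW}, and our conventions agree with~\cite{YZ1}. For a vector space $V$, we write $V[[\q]]$ for the formal power series with coefficients in~$V$.

A point of the big cell of the Sato Grassmannian is a subspace $W\subset\CC((z^{-1}))$ that projects bijectively onto $\CC[z]$. Its basis of the form $z^l+\sum_{k\ge0}A_{k,l}z^{-k-1}$, $l\ge0$, defines the affine coordinates $A_{k,l}$. For any basis $w_j=z^j+O(z^{j-1})$ of $W$, expand
\[
w_0\wedge w_1\wedge\cdots=\sum_\lambda\pi_\lambda\;z^{-\lambda_1}\wedge z^{1-\lambda_2}\wedge\cdots .
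\]
Then $\tau_W=\sum_\lambda\pi_\lambda s_\lambda$ is a KP tau-function, and $\tau_W(\q+\q')=\tau_W(\q)\,\tau_{e^{\xi}W}(\q')$. Taking the terms linear in $\q'$ gives
\begin{equation}\label{onepoint}
\p_m\log\tau_W=\sum_{k+l=m-1}A_{k,l}(\q),
\end{equation}
where $A_{k,l}(\q)$ are the affine coordinates of $e^\xi W$.

The wave functions are
\[
\psi=\frac{\tau_W(\q-[z^{-1}])}{\tau_W(\q)}\,e^\xi,\qquad \psi^*=\frac{\tau_W(\q+[z^{-1}])}{\tau_W(\q)}\,e^{-\xi}.
\]
The function $\psi^*$ is the only element of $W[[\q]]$ of the form $e^{-\xi}(1+O(z^{-1}))$. If $z^rW\subset W$, then each $\p_{rk}\log\tau_W$ is constant, and $\tau_W$ is a tau-function of a solution $L$ of the Gelfand--Dickey hierarchy. In that case $\p_m\psi=(L^{m/r})_+\psi$ and $L^*\psi^*=z^r\psi^*$.

\begin{lem}\label{lem-res}
Let $W'$ be in the big cell, $g=1+O(z^{-1})$, and $W=\CC g\oplus zW'$. Then $\tau_W=-\res_{z=\infty}g(z)\,\tau_{W'}(\q-[z^{-1}])\,e^\xi\,dz/z$.
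\end{lem}
\begin{prf}
The wedge of $W$ is $g\wedge zw'_0\wedge zw'_1\wedge\cdots$. Multiplying each factor by $z$ and then wedging with $z^{-n}$ sends the monomial of $\mu$ to that of the sequence $(n,\mu_1,\mu_2,\dots)$. By Bernstein's formula (see~\cite{M} or~\cite[Section~3]{YZ1}), the Jacobi--Trudi determinant of this sequence equals $-\res_{z=\infty}z^{-n}s_\mu(\q-[z^{-1}])e^\xi dz/z$. The lemma follows by linearity.
\end{prf}

\section{Proofs of Theorem~\ref{thm-main} and Corollary~\ref{cor-airy}}\label{sec3}

Put $y=z^r$. We will often use the relations
\begin{equation}\label{rel}
Dy=y(D+r),\qquad DR=R(D-r),\qquad yR=P(D),\qquad Ry=P(D+r).
\end{equation}

\begin{lem}\label{lem-g}
Equation~\eqref{eqg} has a unique solution $g=1+O(z^{-1})$, and its coefficients are polynomials in the $\alpha_i$. The space $W_P$ lies in the big cell and is stable under $D$ and $R$. Moreover, $W_P=\CC g\oplus zW_{P^+}$ and $g_{P^+}=z^{-1}Rg$.
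\end{lem}
\begin{prf}
Let $\kappa=-\frac{r-1}2$. Since $sp=r+1$,
\[
Rz^k=z^{k+1}+\Bigl(p(k+\kappa)+s\tbinom p2-\frac\beta s\Bigr)z^{k+1-s}+O(z^{k+1-2s}).
\]
Using $p\binom s2+s^2\binom p2=\binom{r+1}2$, we find
\[
R^sz^k=z^{k+s}+\Bigl((r+1)(k+\kappa)+\tbinom{r+1}2-\beta\Bigr)z^k+O(z^{k-s}).
\]
Therefore
\begin{equation}\label{triang}
(R^s-D+\beta-r)\,z^k=rk\,z^k+O(z^{k-s}),
\end{equation}
which determines $g$ recursively. We have $R^jg=z^j+O(z^{j-1})$, and \eqref{rel} gives
\begin{equation}\label{DRj}
DR^jg=R^{j+s}g+(\beta-r-rj)R^jg .
\end{equation}
This proves the assertions about $W_P$. Conjugation by $z$ turns $D$ into $D+1$ and $R$ into $z^{-r}P^+(D)$, and the constant attached to $P^+$ is $\beta-r-1$. So \eqref{DRj} with $j=1$ is equation~\eqref{eqg} for $P^+$ and $z^{-1}Rg$. The last assertions follow.
\end{prf}

For general $P$, the space $W_P$ is not stable under $y$. We repair this by adding a second component. Let
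\[
\cH=\CC((z^{-1}))\oplus\CC((y^{-1})),\qquad \cH_+=\CC[z]\oplus\CC[y],\qquad \cH_-=z^{-1}\CC[[z^{-1}]]\oplus y^{-1}\CC[[y^{-1}]],
\]
with projections $\pi_\pm$ onto $\cH_\pm$. On the second summand define $D=ry\p_y+\beta$ and $R=y^{-1}P(D)$. Then \eqref{rel} holds on $\cH$. On the second summand $R$ lowers degrees, and $(D-\beta+r)y^{-k}=r(1-k)y^{-k}$. Hence \eqref{eqg} has a unique solution $h=y^{-1}+O(y^{-2})$ there. Put $F=(g,h)$ and
\[
\cW_k:={\rm Span}_\CC\bigl(\{R^jF\}_{j\ge0}\cup\{yF,\dots,y^kF\}\bigr),\qquad \cW:=\bigcup_{k\ge0}\cW_k .
\]
We identify $\cH$ with $\CC((y^{-1}))^{r+1}$ through the basis $(1,0),(z,0),\dots,(z^{r-1},0),(0,1)$. Then $\cH_+=\CC[y]^{r+1}$.

\begin{lem}\label{lem-bundle}
\emph{(a)} The map $\pi_+:\cW\to\cH_+$ is bijective. The elements of $\cW$ whose second component is $O(y^{-1})$ form $\cW_0$, and their first components form $W_P$.

\noindent\emph{(b)} The space $\cW$ is stable under $y$, $D$ and $R$.

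\noindent\emph{(c)} With $u$ acting as $D$, we have $\cW/y\cW\cong(\CC[u]/(P))^s$.
\end{lem}
\begin{prf}
Part (a) follows from $\pi_+R^jF=(z^j+\cdots,0)$ and $\pi_+y^kF=(*,\,y^{k-1}+\cdots)$, where the dots are terms of lower degree.

Formula~\eqref{DRj} holds for $F$, so $D\cW_0\subset\cW_0$. For $j\ge1$ we get $yR^jF=P(D)R^{j-1}F\in\cW_0$, whence $y\cW_k\subset\cW_{k+1}$. Next,
\[
Dy^kF=y^k(R^s+\beta-r+rk)F\in y^k\cW_0\subset\cW_k ,
\]
so $D\cW\subset\cW$. Finally $Ry^kF=P(D+r)y^{k-1}F\in\cW$ for $k\ge1$. This proves (b).

By (a) and (b), the lifts to $\cW$ of the $r+1$ basis vectors form a $\CC[y]$-basis of $\cW$. So $\cW/y\cW$ has dimension $r+1=sp$. It is killed by $P(D)=yR$, and by \eqref{DRj} it is generated over $\CC[D]$ by $F,RF,\dots,R^{s-1}F$. Comparing dimensions gives (c).
\end{prf}

Let $E$ be multiplication by $(e^\xi,1)$ on $\cH[[\q]]$, and put $\cW(\q)=E\,\cW[[\q]]$. The map $\pi_+:\cW(\q)\to\cH_+[[\q]]$ is bijective, because it is so at $\q={\bf0}$. Lifting the basis vectors, we obtain a matrix $Y(y)=I+O(y^{-1})$, depending on $\q$, with
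\[
\cW(\q)=Y\cdot\cH_+[[\q]].
\]
The space $\cW(\q)$ is stable under
\begin{equation}\label{Dq}
EDE^{-1}=\Bigl(z\p_z-\frac{r-1}2-T(z),\ z\p_z+\beta\Bigr),\qquad T(z):=\sum_{m\ge1}m\tilde q_mz^m .
\end{equation}
Hence $EDE^{-1}\circ Y=Y\circ(ry\p_y+X(y))$ for a matrix $X(y)$ with entries in $\CC[y][[\q]]$.

\begin{lem}\label{lem-div}
Write $\det(u-X(y))=\sum_{k\ge0}c_k(u)y^k$. Then $c_0=P^s$, and $P^{s-k}$ divides $c_k$ for $0<k<s$.
\end{lem}
\begin{prf}
The matrix $X(0)$ represents $EDE^{-1}$ on $\cW(\q)/y\cW(\q)$, and $E$ identifies this quotient with $(\cW/y\cW)[[\q]]$. By Lemma~\ref{lem-bundle}(c), $X(0)$ is conjugate over $\CC[[\q]]$ to the direct sum of $s$ companion matrices of $P$. So $c_0=P^s$. Also, row and column operations over $\CC[[\q]][u]$ bring $u-X(0)$ to the form $\diag(1,\dots,1,P,\dots,P)$, with $s$ entries $P$. Apply the same operations to $u-X(y)$ and expand the determinant. Each contribution to $y^k$ retains at least $s-k$ of these entries.
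\end{prf}

Our next goal is to express $\det(u-X(y))$ through $\tau:=\tau_P$. Let $G:\cH_+[[\q]]\to\cH_-[[\q]]$ be the map whose graph is $\cW(\q)$. We use indices $a,b,c\in\{0,1,\dots,r\}$. The index $0$ refers to the second summand of $\cH$, and the indices $1,\dots,r$ all refer to the first. Put $\varepsilon_{ab}=1$ if $a$ and $b$ refer to the same summand, and $\varepsilon_{ab}=0$ otherwise. Let $\zeta_0,\dots,\zeta_r$ be independent variables. For $f\in\cH$, let $f(\zeta_a)$ be the component of $f$ to which $a$ refers, with its coordinate ($y$ or $z$) replaced by $\zeta_a$. Define
\[
G(a,b):=\sum_{l\ge0}(Ge_{b,l})(\zeta_a)\,\zeta_b^{-l-1},\qquad e_{0,l}=(0,y^l),\quad e_{b,l}=(z^l,0)\ \ (b\ge1),
\]
and
\[
K_{aa}:=\zeta_aG(a,a),\qquad K_{ab}:=\zeta_b\Bigl(\frac{\varepsilon_{ab}}{\zeta_b-\zeta_a}+G(a,b)\Bigr)\quad(a\ne b).
\]
All expressions below are polynomials in the $\zeta_a$ and the $(\zeta_a-\zeta_b)^{-1}$, $1\le a<b\le r$, with coefficients in $\CC[[\zeta_0^{-1},\dots,\zeta_r^{-1},\q]]$. They therefore admit the specialization
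\begin{equation}\label{spec}
\zeta_0=y,\qquad \zeta_a=z_a\quad(a\ge1).
\end{equation}

\begin{lem}\label{lem-conj}
Under~\eqref{spec}, the matrix $u-X(y)$ is conjugate to
\[
\diag\bigl(u-\beta,\,u+T(z_1),\dots,u+T(z_r)\bigr)+K\cdot\diag(r,1,\dots,1).
\]
\end{lem}
\begin{prf}
The projection onto $\cW(\q)$ along $\cH_-[[\q]]$ is $Y\pi_+Y^{-1}$. Applying it to $y^kI$ and summing over $k$, we get
\[
\sum_{k\ge0}G(y^kI)\,\tilde y^{-k-1}=\frac{Y(y)Y(\tilde y)^{-1}-I}{\tilde y-y}.
\]
For $a\ge1$ introduce the row $\eta_a=(1,\zeta_a,\dots,\zeta_a^{r-1},0)$ and the column $\eta_a^*=(\zeta_a^{r-1},\dots,\zeta_a,1,0)^T$. Put $\eta_0=(0,\dots,0,1)$ and $\eta_0^*=\eta_0^T$. Under~\eqref{spec}, the last identity gives
\[
G(a,b)=-\eta_a\,Y'(y)Y(y)^{-1}\,\eta_b^* .
\]
Let $n_0=r$ and $n_b=1$ for $b\ge1$. Then $\eta_a\eta_b^*=\delta_{ab}\,ry/(n_b\zeta_b)$. So the matrix $\mathcal E$ with rows $\eta_a$ is invertible, and
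\[
\bigl(\mathcal E\cdot ryY'Y^{-1}\cdot\mathcal E^{-1}\bigr)_{ab}=-n_b\zeta_b\,G(a,b).
\]
The entry $(z\p_z\mathcal E\cdot\mathcal E^{-1})_{ab}$ vanishes if $a=0$ or $b=0$. Otherwise it equals $\frac1r\sum_{i=0}^{r-1}i(z_a/z_b)^i$, which is $\frac{r-1}2$ for $a=b$ and $z_b/(z_a-z_b)$ for $a\ne b$. Thus $\Psi:=\mathcal EY$ satisfies
\[
z\p_z\Psi\cdot\Psi^{-1}=\frac{r-1}2\diag(0,1,\dots,1)-K\cdot\diag(r,1,\dots,1).
\]
On the other hand, \eqref{Dq} and the definition of $X$ give
\[
\Psi X=z\p_z\Psi+\diag\Bigl(\beta,\,-\frac{r-1}2-T(z_1),\dots,-\frac{r-1}2-T(z_r)\Bigr)\Psi .
\]
Hence $\Psi(u-X)\Psi^{-1}$ is the stated matrix.
\end{prf}

We return to independent variables $\zeta_a$ and define
\[
\nabla_0:=-\sum_{k\ge1}\zeta_0^{-k}\p_{rk},\qquad \nabla_c:=\sum_{m\ge1}\zeta_c^{-m}\p_m\ \ (c\ge1),\qquad B_{ac}:=\frac{\varepsilon_{ac}\,\zeta_a\zeta_c}{(\zeta_a-\zeta_c)^2}.
\]

\begin{lem}\label{lem-var}
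For every $c$ we have $\nabla_c\log\tau=K_{cc}$. For $a,b\ne c$ we have
\begin{equation}\label{riccati}
\nabla_cK_{ab}=(f_a-f_b)K_{ab}-K_{ac}K_{cb}-\delta_{ab}B_{ac},\qquad f_a:=\frac{\varepsilon_{ac}\,\zeta_a}{\zeta_c-\zeta_a}.
\end{equation}
\end{lem}
\begin{prf}
By Lemma~\ref{lem-bundle}(a), the block of $G$ belonging to the first summand consists of the affine coordinates of $e^\xi W_P$. So for $c\ge1$ the first claim is~\eqref{onepoint}. Now take the trace in Lemma~\ref{lem-conj}. Since $X$ contains no negative powers of $z$, we get $rK_{00}+\sum_{a\ge1}K_{aa}=0$ under~\eqref{spec}. This is the first claim for $c=0$.

Let $\phi$ be multiplication by $(z^m,0)$. The operator $\p_m-\phi$ preserves $\cW(\q)$, which is the kernel of $\pi_--G\pi_+$. Applying it to $(1+G)e$ for $e\in\cH_+$, we obtain
\begin{equation}\label{varG}
\p_mG=(\pi_--G\pi_+)\,\phi\,(1+G)=\pi_-\phi G-G\phi-G\pi_+\phi G .
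\end{equation}
The middle expression vanishes for $\phi=(y^k,y^k)$, because $y$ preserves $\cW(\q)$. So \eqref{varG} also computes $-\p_{rk}G$ if we take $\phi=(0,y^k)$. Consequently $\nabla_cG$ is given by~\eqref{varG} with $\phi=\sum_{m\ge1}(\zeta/\zeta_c)^m$ on the summand to which $c$ refers, $\zeta$ being its coordinate, and $\phi=0$ on the other summand. For $n\ge1$,
\[
\pi_-(\phi\,\zeta^{-n})=\sum_{m=1}^{n-1}\zeta_c^{-m}\zeta^{m-n}=\frac{\zeta^{1-n}-\zeta_c^{1-n}}{\zeta_c-\zeta},\qquad
\pi_+(\phi\,\zeta^{-n})=\zeta_c^{-n}\sum_{l\ge0}(\zeta/\zeta_c)^l .
\]
The first sum also computes the kernel of $G\phi$. The three terms of~\eqref{varG} thus become
\[
\nabla_cG(a,b)=\varepsilon_{ac}\frac{\zeta_aG(a,b)-\zeta_cG(c,b)}{\zeta_c-\zeta_a}-\varepsilon_{bc}\frac{\zeta_bG(a,b)-\zeta_cG(a,c)}{\zeta_c-\zeta_b}-\zeta_cG(a,c)G(c,b).
\]
Equivalently,
\[
\nabla_cK_{ab}=(f_a-f_b)\,\zeta_bG(a,b)-K_{ac}K_{cb}+\frac{\varepsilon_{ac}\varepsilon_{bc}\,\zeta_b\zeta_c}{(\zeta_c-\zeta_a)(\zeta_b-\zeta_c)} .
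\]
The last term equals $-B_{ac}$ if $a=b$, and $(f_a-f_b)\,\varepsilon_{ab}\zeta_b/(\zeta_b-\zeta_a)$ if $a\ne b$. This proves~\eqref{riccati}.
\end{prf}

\begin{prp}\label{prp-det}
We have $\W(u,z)\,\tau_P=\det\bigl(u-X(y)\bigr)\,\tau_P$.
\end{prp}
\begin{prf}
Let $u_0,\dots,u_r$ be indeterminates. For $I\subset\{0,\dots,r\}$ put $\Delta_I=\det(u_a\delta_{ab}+K_{ab})_{a,b\in I}$, with $\Delta_\emptyset=1$. Take $c\notin I$ and differentiate $\Delta_I$ using~\eqref{riccati}. The first term of~\eqref{riccati} is a commutator with a diagonal matrix and contributes nothing. The second term, together with $(u_c+K_{cc})\Delta_I$, gives the expansion of $\Delta_{I\cup\{c\}}$ along the row and column $c$. Therefore
\[
\tau\Delta_{I\cup\{c\}}=(u_c+\nabla_c)(\tau\Delta_I)+\sum_{a\in I}B_{ac}\,\tau\Delta_{I\setminus\{a\}} .
\]
Since $B_{a0}=0$, induction on $|I|$ yields
\[
\tau\Delta_{\{0,\dots,r\}}=\sum_\Gamma\prod_{\{a,b\}\in\Gamma}B_{ab}\prod_{\substack{1\le a\le r\\ a\notin\bigcup\Gamma}}(u_a+\nabla_a)\;(u_0+\nabla_0)\,\tau ,
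\]
with $\Gamma$ as in~\eqref{defW}. After carrying out the differentiations, apply~\eqref{spec}, substitute $u_0=(u-\beta)/r$ and $u_a=u+T(z_a)$, and multiply by~$r$. The right side becomes $\W(u,z)\tau$. By Lemma~\ref{lem-conj}, the left side becomes $\det(u-X(y))\,\tau$.
\end{prf}

For uniqueness, give $q_m$ weight $m$ and $\p_m$ weight $-m$. Write $\W_k(u)=\sum_{j=-1}^r\W_{k,j}u^{r-j}$.

\begin{lem}\label{lem-lead}
For each $m\ge1$ there is an operator $H_m=r\p_m+(\text{terms of weight}>-m)$ that annihilates every solution of \eqref{W1}--\eqref{W2}.
\end{lem}
\begin{prf}
As $r$ and $s$ are coprime, we can write $m=rk+sj$ with $1\le j\le r$. Then $k>-s$. Let $J^\circ(z)=J(z)+z^s$ be the unshifted current. A term of $\W_{k,j}$ that contains $l$ factors $-z_a^s$ has weight $-(rk+sl)$, and $l\le j+1$. The terms with $l=j+1$ come from $u\prod_a(u-z_a^s)=u(u^r-z^{rs})$, so they occur only for $k=-s$ or $(k,j)=(0,-1)$. The terms with $l=j$ come from
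\[
\sum_{i=0}^{r-1}u^{r-i}\sum_{a=1}^rz_a^{si}J^\circ(z_a)-(u^r-z^{rs})\Bigl(\beta+r\sum_{n\ge1}z^{-rn}\p_{rn}\Bigr).
\]
The coefficient of $u^{r-j}z^{-rk}$ here is $r\p_m$, both for $j<r$ and for $j=r$. Thus $\W_{k,j}=r\p_m+(\text{terms of weight}>-m)$. The same count shows that $\W_{k,j'}$ with $j'<j$ contains only terms of weight $>-m$.

If $k\ge0$, let $H_m$ be the coefficient of $u^{r-j}$ in $\W_k(u)-\delta_{k,0}P(u)^s$. If $k<0$, then $m=s(pk+j)-k>0$ and $-k<s$ force $pk+j\ge0$. This means $r-j<p(s+k)=\deg P^{s+k}$. Let $H_m$ be the coefficient of $u^{r-j}$ in the remainder of $\W_k(u)$ modulo $P^{s+k}$. It equals $\W_{k,j}$ plus a linear combination of the $\W_{k,j'}$ with $j'<j$.
\end{prf}

\begin{prfn}{Theorem~\ref{thm-main}}
By Proposition~\ref{prp-det} and Lemma~\ref{lem-div}, $\tau_P$ satisfies \eqref{W1}--\eqref{W2}. Suppose that a nonzero solution has constant term $0$, and let $\sigma$ be its nonzero homogeneous part of lowest weight. Lemma~\ref{lem-lead} gives $\p_m\sigma=0$ for all $m$, which is impossible in positive weight. So a solution is determined by its constant term. Formula~\eqref{residue} follows from Lemmas~\ref{lem-res} and~\ref{lem-g}.
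\end{prfn}

The equation $\sum_mmq_mH_m\tau_P=0$ is a recursion of cut-and-join type: it expresses each homogeneous part of $\tau_P$ through those of lower weight.

\medskip
\begin{prfn}{Corollary~\ref{cor-airy}}
The Airy structure is built from the elementary symmetric polynomials $e_1,\dots,e_{r+1}$ in $r+1$ currents, multiplied with the contractions that appear in~\eqref{defW}. After rescaling, these currents are
\[
N+J(z_a)\quad(1\le a\le r),\qquad -rN+r\sum_{k\ge1}\Bigl(kq_k'z^{rk}+z^{-rk}\frac{\p}{\p q_k'}\Bigr).
\]
Its partition function $Z$ is annihilated by the coefficient of $z^{-rk}$ in $e_{j+1}$ whenever $0\le j\le r$ and $rk+sj>0$. For $j=0$ these equations read $(\p_{rk}+\p/\p q_k')Z=0$. They show that $Z$ is obtained from $Z|_{\q'={\bf0}}$ by the stated substitution.

Let $P=(u-N)^p$, so that $\beta=(r+1)N$. At $\q'={\bf0}$, the operator $e_{j+1}$ acts on $Z$ as the coefficient of $(u-N)^{r-j}$ in $\W(u,z)$. For $-s<k<0$, the inequality $rk+sj>0$ is equivalent to $r-j<p(s+k)$. Hence $Z|_{\q'={\bf0}}$ satisfies \eqref{W1}--\eqref{W2}, and Theorem~\ref{thm-main} applies.
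\end{prfn}

\section{The extended generalized BGW and open $r$-spin tau-functions}\label{sec4}

We first record the quadratic constraints. Use $\sum_{a<b}{:}J(z_a)J(z_b){:}=\frac12{:}(\sum_aJ(z_a))^2{:}-\frac12\sum_a{:}J(z_a)^2{:}$ and $\sum_{a<b}z_az_b/(z_a-z_b)^2=-r(r^2-1)/24$. For $k\ge-1$, the definition~\eqref{defW} then gives
\begin{equation}\label{vir}
-\frac1r\W_{k,1}=\frac12\sum_{i+j=rk}{:}J_iJ_j{:}+\frac r2\sum_{\substack{i+j=k\\ i,j\ge1}}\p_{ri}\p_{rj}+\beta J_{rk}+\delta_{k,0}\frac{r^2-1}{24}.
\end{equation}
In particular, \eqref{W1} implies
\begin{equation}\label{L0}
\Bigl(\sum_{m\ge1}m\tilde q_m\p_m+C_P\Bigr)\tau_P=0,\qquad C_P:=\frac{r^2-1}{24}+\frac1r\,[u^{r-1}]P(u)^s .
\end{equation}

\begin{lem}\label{lem-open}
Suppose that $P(\beta-r)=0$. Then $\tau_{P^+}$ is independent of the $q_{rk}$ and is a tau-function of a Gelfand--Dickey solution $L$. The pair $(L,\tau_P/\tau_{P^+})$ solves~\eqref{GD}.
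\end{lem}
\begin{prf}
The space $zW_{P^+}={\rm Span}\{R^jg\}_{j\ge1}$ is stable under $D$ by~\eqref{DRj}. It therefore contains $yR^jg=P(D)R^{j-1}g$ for $j\ge2$. Writing $P(u)=\tilde P(u)(u-\beta+r)$, we see that it also contains $yRg=P(D)g=\tilde P(D)R^sg$. So $z^rW_{P^+}\subset W_{P^+}$, and $\tau_{P^+}$ is an eigenvector of each $\p_{rk}$. By~\eqref{L0} it is also an eigenvector of $\sum m\tilde q_m\p_m$. The commutator $rk\,\p_{rk}$ of these two operators must then annihilate it. Finally, \eqref{residue} gives $\tau_P/\tau_{P^+}=-\res_{z=\infty}g\,\psi\,dz/z$, where $\psi$ is the wave function of $W_{P^+}$. Hence this ratio satisfies the linear equations in~\eqref{GD}.
\end{prf}

\begin{prfn}{Theorem~\ref{thm-open}}
(i) The roots of $P_0$ sum to zero, so $\beta=\gamma+\frac{r+1}2$ and $P(\beta-r)=0$. By Lemma~\ref{lem-open} and~\eqref{L0}, it only remains to check the initial data~\eqref{ini}. Set $q_2=q_3=\dots=0$.

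Equation~\eqref{L0} gives $\tau_P=(1-x)^{-C_P}$, and likewise for $P^+$. Since
\[
[u^{r-1}]P^+=[u^{r-1}]P-r\beta+\tbinom{r+1}2,
\]
we have $C_P-C_{P^+}=\gamma$. So $\tau_P/\tau_{P^+}=(1-x)^{-\gamma}$.

Let $\theta=g_{P^+}$. By Lemma~\ref{lem-g} and~\eqref{eqg}, $z\theta=Rg=(D-\beta+r)g$. Hence $z^{r+1}\theta=P(D)g=P_0(D-1)z\theta$. Thus
\begin{equation}\label{theta}
g'+g-\frac\gamma z\,g=\theta,\qquad P_0(D)\,\theta=z^r\theta .
\end{equation}
As $W_{P^+}$ is stable under $D$, the series $(1-x)^{z\p_z+z}\theta=e^{-xz}\theta((1-x)z)$ lies in $W_{P^+}[[x]]$. It is therefore the dual wave function $\psi^*$. With $\vartheta=(1-x)\p_x$, the second equation in~\eqref{theta} becomes $P_0(-\vartheta-\frac{r-1}2)\psi^*=(1-x)^rz^r\psi^*$. So $L^*=(1-x)^{-r}P_0(-\vartheta-\frac{r-1}2)$, and
\[
L=P_0\Bigl(\vartheta-\frac{r+1}2\Bigr)\circ(1-x)^{-r}=(1-x)^{-r}P_0\Bigl(\vartheta+\frac{r-1}2\Bigr).
\]
Since $(\vartheta)_n=(1-x)^n\p_x^n$, this is the operator in~\eqref{ini}. The last assertion of (i) is Theorem~\ref{thm-main} for $s=1$.

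(ii) Let $s=r+1$ and
\[
\mathcal S:=\frac12\sum_{i+j=-r}{:}J_iJ_j{:}=\sum_{m>r}mq_m\p_{m-r}+\frac12\sum_{i=1}^{r-1}i(r-i)q_iq_{r-i}-\p_1 .
\]
We recall the characterization in~\cite[Section~1, Theorem~1.1]{BeY}, whose times are $t_m=m(m-r)(m-2r)\cdots q_m$, with only the positive factors kept. Up to a constant factor, the closed $r$-spin partition function $Z$ is the only Gelfand--Dickey tau-function independent of the $q_{rk}$ with $\mathcal SZ=0$. Up to a constant factor, $Z_{\rm E}$ is the only product $Z\tau_2$ such that $\tau_2$ solves~\eqref{GD} and $(\mathcal S+rq_r)Z_{\rm E}=0$.

Take $P=u-N$. The polynomial $\W_{-1}(u)\tau_P$ has degree at most $r$, and its coefficient of $u^r$ is $r^2q_r\tau_P$. By~\eqref{W2} it equals $r^2q_r(u-N)^r\tau_P$. So $\W_{-1,1}\tau_P=-r^3Nq_r\tau_P$. With~\eqref{vir} and $\beta=(r+1)N$, this becomes
\[
(\mathcal S+Nrq_r)\,\tau_{u-N}=0 .
\]
For $N=1$ we have $P(\beta-r)=0$ and $P^+=u$. Lemma~\ref{lem-open} and the above characterization now give $\tau_u=Z$ and $\tau_{u-1}=Z_{\rm E}$.
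\end{prfn}

As a check, in case (ii) equation~\eqref{eqg} gives $g=1+\frac{41}{24}z^{-3}+\cdots$ for $r=2$ and $g=1+\frac{31}{12}z^{-4}+\cdots$ for $r=3$, in agreement with~\cite{BeY}.

\medskip
\begin{prfn}{Corollary~\ref{cor-2}}
Here $P_0=u^2-\frac14+2C$. The second equation in~\eqref{theta} reads $\theta''+2\theta'+2Cz^{-2}\theta=0$. So the coefficient of $z^{-k}$ in $\theta$ is $\theta_k=\frac1{k!}\prod_{i=1}^k(C+\binom i2)$. The first equation gives $g_n=\theta_n+(\gamma+n-1)g_{n-1}$, which proves~\eqref{gn}. Next,
\[
P(u)=u^3-\beta u^2+\Bigl(2C+2\gamma-\frac14\Bigr)u-\Bigl(\gamma-\frac12\Bigr)\Bigl(2C+\frac34\Bigr).
\]
In~\eqref{W1}, the coefficients of $u^3$ and $u^2$ agree identically. By~\eqref{vir}, the coefficient of $u$ gives $\mathcal L_k\te=0$. At $u=0$ the first factor of~\eqref{defW} is ${:}J(z)J(-z){:}-\frac14=-\sum_kU_kz^{-2k}$, so the constant term gives $\mathcal M_k\te=0$.
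\end{prfn}

\begin{prfn}{Proposition~\ref{prp-schur}}
We begin with (ii). Let $V_\lambda$ consist of the $f\in\CC[z,z^{-1}]$ for which the expansion of $e^zf$ at $z=0$ has all its exponents in $S_\lambda$. For large $n$ we have $z^n\CC[z]\subset V_\lambda\subset z^{-n}\CC[z]$. Modulo $z^n\CC[z]$, the space $V_\lambda$ is $e^{-z}$ times the monomial point whose tau-function is $s_\lambda$. Since $s_\lambda(-1,0,\dots)\ne0$, it lies in the big cell, and its tau-function is $s_\lambda(\tilde\q)/s_\lambda(-1,0,\dots)$.

In terms of $e^zf$, the operators $D$ and $R$ act by
\[
z^k\mapsto\Bigl(k-\frac{r-1}2\Bigr)z^k,\qquad z^k\mapsto P\Bigl(k-\frac{r-1}2\Bigr)z^{k-r}.
\]
So $V_\lambda$ is stable under $D$, and it is stable under $R$ exactly when \eqref{vanish} holds. Assume~\eqref{vanish}, and let $f=1+O(z^{-1})$ be the first basis vector of $V_\lambda$. By~\eqref{triang}, the element $(R-D+\beta-r)f$ of $V_\lambda$ is $O(z^{-1})$, hence zero. Thus $f=g$ and $V_\lambda=W_P$.

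Conversely, let $\tau_P$ be a polynomial. Only finitely many affine coordinates are nonzero, so $z^n\CC[z]\subset W_P\subset z^{-n}\CC[z]$ for some $n$. On $z^{-n}\CC[z]/z^n\CC[z]$ the operator $D$ has distinct eigenvalues, with eigenvectors $e^{-z}z^k$. The image of $W_P$ is a $D$-stable subspace of dimension $n$, so it is spanned by $n$ of these vectors. Hence $W_P=V_\lambda$ for some $\lambda$, and stability under $R$ gives~\eqref{vanish}. This proves (ii).

We now restate~\eqref{vanish}. Put $k_i=\alpha_i+\frac{r-1}2$ and $k_*=\beta+\frac{r-1}2=\sum_ik_i-\binom r2$. Let $S\subset\ZZ$ be bounded below and contain all large integers. Then
\[
\varphi_S(t):=(1-t^r)\sum_{k\in S}t^k=\sum_{k\in S\setminus(S+r)}t^k-\sum_{k\in(S+r)\setminus S}t^k
\]
satisfies $\varphi_S(1)=r$. The set $S$ has the form $S_\lambda$ exactly when $\sum_{k\in S}t^k-\frac1{1-t}$ vanishes at $t=1$, that is, when $\varphi_S'(1)=\binom r2$. We claim that $S$ is a set $S_\lambda$ satisfying~\eqref{vanish} if and only if
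\begin{equation}\label{phi}
\varphi_S(t)=\sum_{i=1}^{r+1}t^{k_i}-t^{k_*}.
\end{equation}
The ``if'' direction is immediate. For the converse, \eqref{vanish} leaves two possibilities. Either $S\setminus(S+r)$ consists of all the $k_i$, and the value of $\varphi'_S(1)$ forces $(S+r)\setminus S=\{k_*\}$. Or it consists of $r$ of them, $(S+r)\setminus S$ is empty, and the remaining $k_i$ equals $k_*$. Both cases give~\eqref{phi}.

For (iii), write $\nu^2=\frac14-2C$. The $k_i$ are $0$ and $\frac32\pm\nu$, and $k_*=2$. So \eqref{phi} reads
\[
\sum_{k\in S}t^k=1+\frac{t^{3/2+\nu}+t^{3/2-\nu}}{1-t^2}.
\]
The exponents are integers only if $\pm\nu=m+\frac12$ for an integer $m\ge0$, that is, if $C=-m(m+1)/2$. The right side then has all coefficients in $\{0,1\}$ exactly when $m$ is even. This proves (iii).

For (i), suppose first that \eqref{phi} holds with $S=S_\lambda$. Setting $t\mapsto e^{-t}$ in~\eqref{phi} and comparing with~\eqref{chi} shows that $\chi_P$ is evaluation at $\lambda$. By~\cite[Theorem~8.1]{OO}, for $\mu\subset\lambda$,
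\[
s^*_\mu(\lambda)=\frac{|\lambda|!}{(|\lambda|-|\mu|)!}\,\frac{\dim\lambda/\mu}{\dim\lambda},
\]
and $s_\mu^*(\lambda)=0$ otherwise. Here $\dim$ counts standard tableaux. Together with the expansion $s_\lambda(\tilde\q)=\sum_\mu s_{\lambda/\mu}(-1,0,\dots)s_\mu(\q)$ and part (ii), this gives (i) for such $P$.

Each Schur coefficient on either side of (i) is a polynomial in $k_1,\dots,k_{r+1}$. It remains to see that \eqref{phi} has a solution $S$ for a Zariski dense set of these parameters. Take integers $k_i\equiv i\pmod r$, with $k_2,\dots,k_r$ otherwise arbitrary, $k_1$ sufficiently large and $k_{r+1}$ sufficiently negative. These tuples are Zariski dense. They satisfy $k_*\equiv1\pmod r$ and $k_{r+1}<k_*<k_1$. Therefore
\[
S=\{k_{r+1},\,k_{r+1}+r,\dots,k_*-r\}\cup\bigcup_{i=1}^r(k_i+r\ZZ_{\ge0})
\]
satisfies~\eqref{phi}. This completes the proof.
\end{prfn}

\end{document}
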